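\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
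\newcommand{\cZ}{\mathcal Z}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\KAut}{KAut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}

\title[Arithmeticity and real forms]{Arithmeticity of automorphism groups\\ and finiteness of real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two finiteness theorems for real forms of complex projective varieties. Both hold in every dimension and neither assumes the cone conjecture. First, if the Iitaka fibre of a normal projective variety is birational to a terminal quotient of an abelian variety, then the variety has finitely many real forms and the discrete part of its automorphism group is finitely presented. This covers all normal varieties of maximal Albanese dimension, and it fails for canonical quotients. Second, on a projective manifold with semiample canonical bundle, the automorphisms fixing the classes of all curves contracted by semismall crepant contractions induce an arithmetic group on the N\'eron--Severi lattice. Such a manifold can therefore have infinitely many real forms only if it has infinitely many semismall contractions.
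\end{abstract}

\maketitle

\section{Introduction}

A real form of a complex variety $X$ is a variety over $\R$ whose complexification is isomorphic to $X$. A smooth projective variety can have infinitely many real forms, and the group $\Aut(X)/\Aut^0(X)$ need not be finitely generated. Both phenomena were discovered by Lesieutre~\cite{Le18}, and they occur for surfaces by work of Dinh and Oguiso~\cite{DO19}.

For surfaces we know where to find such examples. Dinh, Gachet, Lin, Oguiso, Wang and Yu~\cite{DGLOWY} showed that a smooth projective surface with infinitely many real forms is rational, or is a non-minimal model of a K3 or Enriques surface, and they completed the proof that all three cases occur. In higher dimension, the only general geometric restriction that we know of is $\kappa(X)\le\dim X-2$, and no other restriction on the Kodaira dimension holds; see the summary in~\cite{DOYZ26}. The result for surfaces has a birational part and a biregular part, which suggest two questions.

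\begin{question}\label{que}
Let $X$ be a smooth projective variety with $\kappa(X)\ge0$ and infinitely many real forms.
\begin{enumerate}
\item What can be the fibres of the Iitaka fibration of $X$?
\item (Dinh--Oguiso~\cite[Problem 1.3]{DO19}) Can $X$ be minimal?
\end{enumerate}
\end{question}

We treat these questions in \S\ref{ss-bir} and \S\ref{ss-min}. In both cases we compare the automorphism group with an arithmetic group.

\subsection{Real forms and the Iitaka fibration}\label{ss-bir}

We say that a variety is \emph{of torus type} if it is birational to a quotient $A/G$ with terminal singularities, where $A$ is an abelian variety and $G$ is a finite group of automorphisms of the variety $A$ acting freely in codimension one. The \emph{Iitaka fibre} of $X$ is the geometric generic fibre of the Iitaka fibration of a resolution of $X$.

\begin{theorem}\label{thm-torus}
Let $X$ be a normal complex projective variety with $\kappa(X)\ge0$ whose Iitaka fibre is of torus type. Then
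\begin{enumerate}
\item $X$ has only finitely many real forms up to isomorphism;
\item $\Aut(X)/\Aut^0(X)$ is finitely presented and has only finitely many conjugacy classes of finite subgroups.
\end{enumerate}
\end{theorem}

More precisely, $\Aut(X)/\Aut^0(X)$ is, up to finite groups, an extension of a polycyclic group by an arithmetic group. The hypothesis is birational. So blowing up, which produces the examples of~\cite{Le18,DO19,DGLOWY}, cannot create infinitely many real forms in these classes, whatever the centres are. The word ``terminal'' cannot be replaced by ``canonical'', because the surface of~\cite{DO19} is birational to a Kummer surface.

\begin{corollary}\label{cor-alb}
The conclusions of Theorem~\ref{thm-torus} hold for every normal projective variety of maximal Albanese dimension. In particular, they hold for every normal projective variety birational to an abelian variety.
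\end{corollary}

For abelian varieties themselves this goes back to Borel and Serre~\cite{BS64}. For blow-ups of abelian surfaces, the finiteness of real forms is proved in~\cite[Section 3]{DGLOWY} by examining the possible centres. Theorem~\ref{thm-torus} also gives the following answer to Question~\ref{que}~(1).

\begin{corollary}\label{cor-bb}
Let $X$ be a smooth projective variety with a good minimal model $X'$, and let $F$ be the geometric generic fibre of the Iitaka fibration of $X'$. Suppose that $X$ has infinitely many real forms, or that $\Aut(X)/\Aut^0(X)$ is not finitely presented. Then the Beauville--Bogomolov decomposition of $F$ has a Calabi--Yau or irreducible symplectic factor of dimension at least two.
\end{corollary}

\subsection{Real forms of minimal varieties}\label{ss-min}

Let $X$ be a smooth projective variety of dimension $n$ with $K_X$ semiample. A \emph{crepant contraction} is a birational morphism $\varphi\colon X\to Y$ onto a normal projective variety such that $K_X\cdot C=0$ for every contracted curve $C$. It is \emph{semismall} if
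$$2\dim W-\dim\varphi(W)\le n$$
for every subvariety $W\subset X$. Let
$$R(X)\subset N_1(X)_\Q$$
be the span of the curves contracted by semismall crepant contractions. It is spanned by rational curves (Lemma~\ref{lem-rat}). We write $\Aut^*(X)$ for the image of $\Aut(X)$ in $\GL(N^1(X))$.

\begin{theorem}\label{thm-arith}
Let $X$ be a smooth complex projective variety with $K_X$ semiample. Then the kernel of
$$\Aut^*(X)\longrightarrow\GL(R(X))$$
is an arithmetic subgroup of an algebraic subgroup of $\GL(N^1(X)_\Q)$.
\end{theorem}

\begin{corollary}\label{cor-min}
Let $X$ be as in Theorem~\ref{thm-arith}.
\begin{enumerate}
\item If $X$ has only finitely many semismall crepant contractions, for instance if it contains no rational curve, then $\Aut^*(X)$ is arithmetic and $X$ has only finitely many real forms.
\item If $X$ has infinitely many real forms, or if $\Aut(X)/\Aut^0(X)$ is not finitely presented, then the image of $\Aut(X)$ in $\GL(R(X))$ contains a non-abelian free group.
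\end{enumerate}
\end{corollary}

These statements apply to all projective manifolds with numerically trivial canonical class. By the abundance theorem announced in~\cite{OA26}, which we do not use, semiampleness of $K_X$ is equivalent to nefness. Granting it, (1) applies to every smooth projective variety without rational curves.

For a K3 surface, $R(X)$ is spanned by the $(-2)$-curves, and Theorem~\ref{thm-arith} follows from the Torelli theorem~\cite{PS71}. Our substitute is Theorem~\ref{thm-torelli}, which describes $\Aut^*(X)$ up to finite index in terms of the cohomology ring and the ample cone. It builds on two recent preprints, by Serebrennikov~\cite{Se26a} and Jiang~\cite{Ji23}; the statements we use are recalled in Section~\ref{sec-torelli}. Statement (2) locates the free group found in~\cite[Corollary 1.5]{DGLOWY}: on a good minimal model, it must act on rational curves of a special kind.

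We do not settle Question~\ref{que}~(2) in full. The remaining case is the one described in Corollary~\ref{cor-min}~(2). When $K_X\equiv0$, finiteness in that case would follow from the cone conjecture~\cite{CF19,DGLOWY}.

Section~\ref{sec-groups} contains the group theory. In Section~\ref{sec-padic} we show that certain $p$-adic limits of automorphisms are again automorphisms, and we deduce Theorem~\ref{thm-torus} in Section~\ref{sec-torus}. Theorem~\ref{thm-arith} is proved in Sections~\ref{sec-torelli} and~\ref{sec-arith}, independently of Sections~\ref{sec-padic} and~\ref{sec-torus}.

\medskip\noindent
\textbf{Notation and convention.}
Varieties are irreducible, and are defined over $\C$ unless another field is named. We write $N^1(X)$ for the N\'eron--Severi group modulo torsion and $N_1(X)_\Q$ for the dual of $N^1(X)_\Q$. An automorphism $\gamma$ acts on functions and on cohomology by $(\gamma^{-1})^*$.

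Let $\KAut(X)$ be the group of holomorphic and anti-holomorphic automorphisms of a projective variety $X$, and set
$$\Pi(X):=\KAut(X)/\Aut^0(X).$$
Automorphisms whose graphs have bounded degree lie in finitely many components of $\Aut(X)$. In particular, the map $\Aut(X)/\Aut^0(X)\to\Aut^*(X)$ has finite kernel.

An arithmetic subgroup of a linear algebraic group $\bG$ over $\Q$ is a subgroup of $\bG(\Q)$ commensurable with $\bG(\Z)$. We do not assume that $\bG$ is reductive. Surjective morphisms of $\Q$-groups map arithmetic subgroups onto arithmetic subgroups, and arithmetic groups are finitely presented~\cite[Theorems 4.1 and 4.2]{PR94}.

\section{Two finiteness criteria for groups}\label{sec-groups}

\subsection{Tame groups and real forms}

\begin{definition}
A group $\Delta$ is \emph{almost arithmetic} if, for some finite normal subgroup $\Phi$, the quotient $\Delta/\Phi$ has a subgroup of finite index isomorphic to an arithmetic group. A group $\Pi$ is \emph{tame} if it has an almost arithmetic normal subgroup $\Delta$ such that $\Pi/\Delta$ is virtually polycyclic.
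\end{definition}

Almost arithmeticity clearly passes to subgroups of finite index and to extensions with finite kernel. It passes to quotients by finite normal subgroups, because arithmetic groups are virtually torsion free. It also passes from $\Delta$ to a group $\Delta'$ containing it with finite index. Indeed, we may assume that $\Delta$ is normal in $\Delta'$. The finitely many $\Delta'$-conjugates of $\Phi$ are then normal in $\Delta$, so they generate a finite normal subgroup of $\Delta'$.

\begin{lemma}\label{lem-tame}
Let $X$ be a projective variety such that $\Pi(X)$ is tame. Then $X$ satisfies both conclusions of Theorem~\ref{thm-torus}.
\end{lemma}

\begin{proof}
A tame group $\Pi$ is finitely presented, being an extension of finitely presented groups. We show that it has finitely many conjugacy classes of finite subgroups.

Grunewald and Platonov~\cite{GP99} proved this property for every group with an arithmetic subgroup of finite index. It follows for almost arithmetic groups, since the preimage of a finite subgroup of $\Delta/\Phi$ is finite. It also holds for virtually polycyclic groups~\cite[Chapter 8]{Se83}. Hence every finite subgroup of $\Pi$ is conjugate into one of finitely many subgroups containing $\Delta$ with finite index. These subgroups are almost arithmetic, so the claim follows.

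Now take $\Pi=\Pi(X)$. Its subgroup $\Aut(X)/\Aut^0(X)$ has index at most two and inherits both properties. If $X$ has a real form, then $H^1(\Gal(\C/\R),\Aut(X)/\Aut^0(X))$ is the set of involutions of $\Pi(X)$ outside this subgroup, modulo conjugation by the subgroup. It is therefore finite. By~\cite[Theorem 1.2]{DGLOWY}, finiteness of this set implies finiteness of the set of real forms.
\end{proof}

\subsection{Congruence closures}

The \emph{congruence closure} of a subgroup $\Lambda\subset\GL_N(\Z)$ is the set of $g\in\GL_N(\Z)$ which, for every $k\ge1$, are congruent modulo $k$ to some element of $\Lambda$.

We use Nori's strong approximation theorem~\cite[Theorem 5.4]{No87} in the following form. Let $\bH\subset\GL_N$ be a connected $\Q$-group with $\bH(\C)$ simply connected. Then the congruence closure of a finitely generated Zariski dense subgroup of $\bH(\Z)$ has finite index in $\bH(\Z)$. The next lemma is a standard kind of consequence; compare~\cite{LV19}.

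\begin{lemma}\label{lem-nori}
Let $\Lambda\subset\GL_N(\Z)$ be a subgroup which contains the congruence closure of each of its finitely generated subgroups. Let $\bG$ be its Zariski closure, and let $\bP$ be the last term of the derived series of $\bG^0$. Then $\Lambda\cap\bP$ is arithmetic in $\bP$, and $\Lambda/(\Lambda\cap\bP)$ is virtually polycyclic.
\end{lemma}

\begin{proof}
The quotient embeds in an arithmetic subgroup of the virtually solvable group $\bG/\bP$. It is virtually polycyclic by Malcev's theorem on solvable subgroups of $\GL_N(\Z)$~\cite[Chapter 2]{Se83}.

The group $\Lambda\cap\bP$ contains a term of the derived series of $\Lambda\cap\bG^0$, so it is Zariski dense in $\bP$. Choose a finitely generated subgroup $\Lambda_0\subset\Lambda\cap\bP$ whose Zariski closure has maximal dimension, and let $\bH$ be the identity component of that closure. Adding finitely many generators to $\Lambda_0$ does not change $\bH$. Hence $\bH$ is normal in $\bP$, and the image of $\Lambda\cap\bP$ in $\bP/\bH$ is a torsion subgroup of an arithmetic group. This image is finite and Zariski dense, so $\bH=\bP$.

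Since $\bP$ is connected and perfect, its radical is unipotent. Thus there is a $\Q$-isogeny $\pi\colon\wt\bP\to\bP$ with $\wt\bP(\C)$ simply connected. Define $\wt\bP(\Z)$ using a faithful representation which has $\pi$ as a direct summand. Then $\pi(\wt\bP(\Z))$ has finite index in $\bP(\Z)$, so $\pi^{-1}(\Lambda_0)\cap\wt\bP(\Z)$ is finitely generated and Zariski dense. By Nori's theorem, its congruence closure is arithmetic. The image of that closure under $\pi$ is arithmetic in $\bP$. It lies in the congruence closure of $\Lambda_0$, hence in $\Lambda$.
\end{proof}

\section{Limits of automorphisms in the $p$-adic topology}\label{sec-padic}

Let $K$ be a finitely generated extension of $\C$ and let $A$ be an abelian variety over $K$. Put
$$E:=\End_K(A),\qquad \Aff(A):=A(K)\rtimes E^\times.$$
The element $(a,u)\in\Aff(A)$ acts on $A$ by $y\mapsto u(y)+a$.

Let $A_0$ be the $K/\C$-trace of $A$. It is a complex abelian variety with an embedding $A_0\times_\C K\subset A$. By the Lang--N\'eron theorem~\cite{LN59}, the group $A(K)/A_0(\C)$ is finitely generated. Let $T\subset A(K)$ be the preimage of its torsion subgroup. Then $M:=A(K)/T$ is an $E$-module which is free of finite rank over $\Z$. We obtain a homomorphism with kernel $T$,
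$$\theta\colon\Aff(A)\longrightarrow M\rtimes E^\times\subset\GL(M\oplus\Z\oplus E)=\GL_N(\Z),$$
where $(m,u)$ acts by $(m',j,v)\mapsto(um'+jm,\,j,\,uv)$. The group $M\rtimes E^\times$ is the intersection of $\GL_N(\Z)$ with a rational affine space of matrices, so it equals its congruence closure.

\begin{proposition}\label{prop-padic}
Let $X$ be a normal complex projective variety with an inclusion of $\C$-algebras $\C(X)\subset K(A)$. Let $\cS\subset\Aff(A)$ be the group of elements which preserve $\C(X)$ and induce a biregular automorphism of $X$. Then $\theta(\cS)$ contains the congruence closure of each of its finitely generated subgroups.
\end{proposition}

Passing to $\Z_p$ is a familiar device in the study of finitely generated groups of automorphisms; see~\cite{BL83,CX18}. Here we use it to prove that a birational map is regular.

\begin{proof}
Let $\cS_0\subset\cS$ be finitely generated, and let $(m,u)$ be in the congruence closure of $\theta(\cS_0)$. Fix a splitting $A(K)=T\oplus M$ of abelian groups. There are elements $\gamma_i=(t_i+m_i,u_i)\in\cS_0$, with $t_i\in T$ and $m_i\in M$, such that
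\begin{equation}\label{eq-cong}
m_i-m\in i!\,M,\qquad u_i-u\in i!\,E.
\end{equation}
After passing to a subsequence, $t_i=t+c_i$ with $t\in T$ fixed and $c_i\in A_0(\C)$. Let $\ol\gamma_i$ be the automorphism of $X$ induced by $\gamma_i$.

\medskip\noindent\textbf{Step 1: a $p$-adic model.}
Spread $A$ out to an abelian scheme $Y\to B$ over a smooth variety with function field $K$. The inclusion of fields gives a dominant rational map $q\colon Y\dashrightarrow X$. Shrink $B$ so that $t$, bases of $M$ and $E$, generators of $\cS_0$, and the embedding of the trace extend over $B$. Choose a finitely generated subfield $k\subset\C$ over which all these data, together with $X$ and $q$, are defined. Then $c_i\in A_0(k)$.

There are a finitely generated subring $D\subset k$ with fraction field $k$, and a flat projective model of $X$ over $D$, on which $\cS_0$ acts by automorphisms. By Cassels' embedding theorem~\cite{Ca76}, there is an embedding $k\subset\Q_p$, for some prime $p$, which sends $D$ into $\Z_p$. Let $\cX$ be the resulting model over $\Z_p$. The fields $\C$ and $\ol\Q_p$ are isomorphic over $k$. We identify them for the rest of the proof.

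\medskip\noindent\textbf{Step 2: the limit.}
As $A_0(\Q_p)$ is compact, we may assume that $c_i$ converges to some $c\in A_0(\Q_p)$. Put
$$g:=(t+c+m,\,u)\in\Aff(A).$$
Then $\theta(g)=(m,u)$, and we must show that $g\in\cS$.

A point $y\in Y(\ol\Q_p)$ lies in $Y_b(L)$ for some finite extension $L/\Q_p$ and some $b\in B(L)$. The group $Y_b(L)$ is profinite, so $i!\,z_i\to0$ for every sequence $(z_i)$ in it. By~\eqref{eq-cong},
\begin{equation}\label{eq-conv}
\gamma_i(y)\longrightarrow g(y)\quad\text{in }Y_b(L).
\end{equation}
Since $u_i^{-1}-u^{-1}\in i!\,E$, we also have $\gamma_i^{-1}(y)\to g^{-1}(y)$.

Let $U\subset Y$ be the open set of points $y$ such that $q$ is defined at $y$ and at $g(y)$. Let $Z\subset X\times X$ be the closure of the image of $U$ under $(q,q\circ g)$, and let $Z^\circ\subset Z$ be a dense open subset contained in that image. We can take all of these over $\Q_p$. As $q\circ\gamma_i=\ol\gamma_i\circ q$, formula~\eqref{eq-conv} gives
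\begin{equation}\label{eq-graph}
x'=\lim_{i\to\infty}\ol\gamma_i(x)\qquad\text{for every }(x,x')\in Z^\circ(\ol\Q_p),
\end{equation}
the convergence taking place over a finite extension of $\Q_p$. In particular, the first projection is injective on $Z^\circ$. It is also dominant, so $Z\to X$ is birational.

\medskip\noindent\textbf{Step 3: regularity.}
Let $\cZ$ be the closure of $Z$ in $\cX\times_{\Z_p}\cX$. It is integral and flat over $\Z_p$. Hence every point $(\xi,\xi')\in\cZ(\ol\F_p)$ is the reduction of a point $(x,x')\in Z^\circ(\ol\Q_p)$: through a closed point of $\cZ$ there passes a horizontal one-dimensional integral subscheme which meets $Z^\circ$.

For $L$ finite over $\Q_p$, the reduction map $X(L)\to\cX(\ol\F_p)$ is locally constant. It commutes with $\ol\gamma_i$, because $\ol\gamma_i$ is an automorphism of $\cX$. So~\eqref{eq-graph} yields
$$\xi'=\ol\gamma_i(\xi)\qquad\text{for all large }i.$$
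Thus $\xi'$ is determined by $\xi$, and the first projection $\cZ\to\cX$ is injective on $\ol\F_p$-points.

The locus in $\cZ$ where this projection is not quasi-finite is closed, hence proper over $\Z_p$. It misses the special fibre, so it is empty. Therefore $Z\to X$ is finite and birational, and it is an isomorphism because $X$ is normal. This means that $q\circ g=\ol g\circ q$ for a morphism $\ol g\colon X\to X$. The same argument applies to $\gamma_i^{-1}$ and $g^{-1}$, and gives an inverse of $\ol g$. Hence $g\in\cS$.
\end{proof}

\section{Proof of Theorem~\ref{thm-torus}}\label{sec-torus}

Let $X$ be as in Theorem~\ref{thm-torus}. Let $K_0\subset\C(X)$ be the function field of the base of the Iitaka fibration. It is algebraically closed in $\C(X)$ and is preserved by $\KAut(X)$. By the finiteness of pluricanonical representations~\cite[Theorem 14.10]{Ue75}, the subgroup $\Aut(X/K_0)$ acting trivially on $K_0$ has finite index in $\KAut(X)$.

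Let $\ol K$ be an algebraic closure of $K_0$. By assumption,
$$\C(X)\otimes_{K_0}\ol K=\ol K(F),\qquad F=A/G,$$
where $A$ is an abelian variety over $\ol K$, the group $G$ acts freely in codimension one, and $F$ is terminal. After dividing $A$ by the translations in $G$, we may assume that $G$ contains no non-trivial translation.

\begin{lemma}\label{lem-lift}
Every automorphism of the field $\ol K(F)$ which maps $\ol K$ onto itself is induced by a semilinear automorphism of $A$.
\end{lemma}

\begin{proof}
Such an automorphism is a birational map from $F$ to a conjugate of $F$. Both varieties are terminal with numerically trivial canonical class, so the map is an isomorphism in codimension one~\cite[Theorem 3.52]{KM98}.

Let $V\subset F$ be an open set over which $A\to F$ is \'etale and whose complement has codimension at least two. By purity, its \'etale fundamental group is an extension
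$$1\to\pi_1(A)\to\pi_1(V)\to G\to1.$$
The group $G$ acts faithfully on the torsion free abelian group $\pi_1(A)$. Hence $\pi_1(A)$ is exactly the set of elements of $\pi_1(V)$ with open centralizer. This description is intrinsic, so the birational map lifts to the abelian covers. A birational map between abelian varieties is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-torus}]
By Lemma~\ref{lem-tame}, it is enough to show that $\Pi(X)$ is tame.

Let $\cK$ be the group of semilinear automorphisms of $A$ which preserve $\C(X)\subset\ol K(A)$ and induce an element of $\KAut(X)$. Every element of $\KAut(X)$ extends to $\C(X)\otimes_{K_0}\ol K$, so $\cK\to\KAut(X)$ is surjective by Lemma~\ref{lem-lift}. Let $\cS\subset\cK$ be the normal subgroup of $\ol K$-linear elements. The same lemma gives an exact sequence
$$1\to G\to\cS\to\Aut(X/K_0)\to1.$$

\medskip\noindent\textbf{Step 1: the image of $\cS$ under $\theta$.}
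Choose a finite extension $K/K_0$ over which $A$, all its endomorphisms, its $\ol K/\C$-trace, and the inclusion $\C(X)\subset\ol K(A)$ are defined. Let $\gamma\in\cS$ and $\tau\in\Gal(\ol K/K)$. Then $\gamma$ and its conjugate $\gamma^\tau$ induce the same automorphism of $X$, so they differ by an element of $G$. They also have the same linear part. Since $G$ contains no translation, $\gamma^\tau=\gamma$.

Thus $\cS$ is the subgroup of $\Aff(A_K)$ considered in Proposition~\ref{prop-padic}. By that proposition, Lemma~\ref{lem-nori} applies to $\Lambda:=\theta(\cS)$. With $\bG$ and $\bP$ as in the lemma, put
$$\cS_1:=\{\gamma\in\cS\mid\theta(\gamma)\in\bP\}.$$
Then $\theta(\cS_1)$ is arithmetic and $\cS/\cS_1$ is virtually polycyclic.

\medskip\noindent\textbf{Step 2: $\cS_1$ is normal in $\cK$.}
Let $\ol M:=(A(\ol K)/A_0(\C))\otimes\Q$; it contains $M$. Write $\phi\in\cK$ as a semilinear automorphism $\phi_0$ fixing the origin, followed by the translation by some $a\in A(\ol K)$. As $\phi_0$ preserves $\C\subset\ol K$, it preserves the trace. So it acts linearly on $\ol M$, and it acts on $E$ by a ring automorphism. Through $\theta$, conjugation by $\phi$ induces the automorphism
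$$(m,u)\longmapsto\bigl(\phi_0(m)+(1-\phi_0(u))\,a,\ \phi_0(u)\bigr)$$
of $\Lambda$. This formula defines a $\Q$-affine bijection of $\ol M\times E_\Q$, which preserves the affine span of $\Lambda$. It therefore induces an automorphism of the algebraic group $\bG$, and any such automorphism preserves $\bP$.

\medskip\noindent\textbf{Step 3: comparison with $\Pi(X)$.}
Let $N_1$ be the kernel of $\cS\to\Pi(X)$, and let $N_2=\cS\cap T$ be the kernel of $\theta|_\cS$. We claim that they are commensurable.

The group $\Aut^0(X)$ has no proper subgroup of finite index. So it is contained in $\Aut(X/K_0)$, and $N_1/G\simeq\Aut^0(X)$. For the same reason, $N_1$ and $G$ have the same image in $\GL_N(\Z/k)$ for every $k$. Hence $\theta(N_1)$ is finite.

For the other direction, use $q\colon Y\dashrightarrow X$ as in the proof of Proposition~\ref{prop-padic}. The group $T$ is a finite union of translates of $A_0(\C)$, and after shrinking $B$ it acts algebraically on $Y$. For $t\in N_2$, the graph of the induced automorphism of $X$ is the closure of the fibre over $t$ of the constructible set
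$$\{(t,\,q(y),\,q(y+t))\}\subset T\times X\times X.$$
These graphs have bounded degree. So $N_2$ has finite image in $\Pi(X)$, which proves the claim.

Let $\Delta$ be the image of $\cS_1$ in $\Pi(X)$. It is normal by Step 2. Both $\Delta$ and $\theta(\cS_1)$ are quotients of $\cS_1/(N_1\cap N_2)$ by finite normal subgroups, so $\Delta$ is almost arithmetic. Finally, $\Pi(X)/\Delta$ has a subgroup of finite index which is a quotient of $\cS/\cS_1$. Hence $\Pi(X)$ is tame.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-alb}]
A variety of maximal Albanese dimension has $\kappa\ge0$. Its Iitaka fibre has Kodaira dimension zero and maximal Albanese dimension. By Kawamata's theorem~\cite{Ka81}, it is birational to an abelian variety.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bb}]
The variety $F$ is terminal and $K_F$ is torsion. By~\cite{HP19}, it has a finite cover, \'etale in codimension one, which is a product of an abelian variety with Calabi--Yau and irreducible symplectic varieties. Suppose that only the abelian factor occurs. The Galois closure of the cover is then \'etale over that abelian variety by purity, so it is again abelian. Thus $F$ is of torus type, contrary to Theorem~\ref{thm-torus}.
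\end{proof}

\section{A Torelli theorem up to finite index}\label{sec-torelli}

From now on, $X$ is a smooth projective variety of dimension $n$ with $K_X$ semiample, and $h\colon X\to B$ is its Iitaka fibration. Let $\cA\subset N^1(X)_\R$ be the open cone of classes which are ample over $B$. Since $K_X$ is the pull-back of an ample $\Q$-divisor on $B$, we have $x\in\cA$ if and only if $x+tK_X$ is ample for $t\gg0$.

\subsection{Finiteness of polarizations}

We use the following two results.

\begin{theorem}[Serebrennikov~\cite{Se26a}]\label{thm-ser}
Let $F$ be a smooth projective variety with torsion canonical bundle. In a smooth projective family over a variety $S$, the set of points of $S$ with fibre isomorphic to $F$ is constructible.
\end{theorem}

\begin{theorem}[Kawamata~{\cite[Theorem 1.1]{Ka85}}]\label{thm-kaw}
Let $f\colon Y\to C$ be a fibration of a smooth projective variety over a smooth projective curve, whose geometric generic fibre has a good minimal model. If $f$ is not birationally isotrivial, then $\deg f_*\omega_{Y/C}^{\otimes k}>0$ for some $k\ge1$.
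\end{theorem}

The next proposition is due to Sterk~\cite{St85} for K3 surfaces, to Szendr\H oi~\cite{Sz99} for Calabi--Yau threefolds, and to Serebrennikov~\cite{Se26a} when $K_X$ is torsion. Related results for minimal models appear in~\cite{Se26b}. We deduce the version we need from the two theorems above.

\begin{proposition}\label{prop-orbits}
The ample classes in $N^1(X)$ with a given Hilbert polynomial form finitely many orbits under $\Aut(X)$.
\end{proposition}

\begin{proof}
Suppose that $L_1,L_2,\dots$ are such classes in distinct orbits. By Matsusaka's big theorem, a fixed multiple of each $L_i$ embeds $X$ in a fixed projective space. This gives distinct points $s_i$ of one Hilbert scheme. After taking a subsequence, we have a smooth projective family $f\colon\cX\to S$ over a smooth variety of positive dimension, in which the $s_i$ are Zariski dense. We shall shrink $S$ freely, discarding the points that are lost. In particular, we assume that $R^1f_*T_{\cX/S}$ is locally free and commutes with base change.

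We shall prove that the Kodaira--Spencer map of $f$ vanishes. The family is then analytically locally trivial. Since the hyperplane class is a flat section of $R^2f_*\Z$ and $S$ is connected, all the remaining $L_i$ lie in one orbit, a contradiction.

\medskip\noindent\textbf{Step 1: making the base of the Iitaka fibration constant.}
Fix $m$ and a basis of $H^0(X,mK_X)$ which defines $h\colon X\to B\subset\PP^r$. We may assume that $f_*\omega_{\cX/S}^{\otimes m}$ is locally free, commutes with base change, and generates $\omega_{\cX/S}^{\otimes m}$. The chosen basis lifts each $s_i$ to the frame bundle of this sheaf. Replace $S$ by a smooth subvariety of the frame bundle in which infinitely many of these lifts are dense.

We now have a morphism $\wt h\colon\cX\to\PP^r$ which restricts to $h$ on every $\cX_{s_i}=X$. By density, its image is $B$. Let $B^\circ\subset B$ be a smooth dense open set over which $h$ is smooth. The set of $s$ for which $\wt h|_{\cX_s}$ is not smooth over $B^\circ$ is constructible and contains no $s_i$. So we may assume that $(\wt h,f)$ is smooth over $B^\circ\times S$.

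For $b\in B^\circ$, the family over $\{b\}\times S$ has a dense set of fibres isomorphic to $h^{-1}(b)$, whose canonical bundle is torsion. By Theorem~\ref{thm-ser} and the Fischer--Grauert theorem~\cite{FG65}, this family is locally trivial over a dense open subset of $\{b\}\times S$. Let $V\subset B^\circ\times S$ be a dense open set over which the first direct image of the relative tangent bundle is locally free and commutes with base change. On $V$, the Kodaira--Spencer map of $(\wt h,f)$ in the directions of $S$ is a map of vector bundles which vanishes on a dense subset. Hence it vanishes on $V$. Shrinking $S$, we assume that $V\to S$ is surjective.

\medskip\noindent\textbf{Step 2: birational isotriviality over curves.}
Take any smooth curve in $S$. Compactify the family over it so that $\wt h$ extends, and apply semistable reduction. We obtain a smooth projective curve $C$, a smooth projective variety $Y$, and morphisms
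$$g\colon Y\to C,\qquad Y\to B.$$
The fibres of $g$ are reduced with simple normal crossings. Over an open subset of $C$, these morphisms are the pull-backs of $f$ and $\wt h$.

Suppose that $g$ is not birationally isotrivial. By Theorem~\ref{thm-kaw}, some $g_*\omega_{Y/C}^{\otimes k}$ has positive degree. Its maximal destabilizing subbundle is then ample. Taking a high symmetric power of this subbundle and multiplying sections, we obtain
$$0\ne\sigma\in H^0\bigl(Y,\ \omega_{Y/C}^{\otimes l}\otimes g^*\cO_C(-c)\bigr)$$
for some $l\ge1$ and $c\in C$.

Let $Y_b$ be a general fibre of $Y\to B$. It is smooth, $\omega_Y|_{Y_b}\simeq\omega_{Y_b}$, and $\sigma|_{Y_b}\ne0$. The fibration $Y_b\to C$ is semistable. Indeed, it is smooth over the open subset above by Step 1, and generic smoothness applies to the strata of the finitely many other fibres of $g$. By Step 1 again, the general fibres of $Y_b\to C$ are all isomorphic to one variety $F$.

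Hence there is a finite cover $C'\to C$, with $C'$ smooth, such that $Y':=Y_b\times_CC'$ is birational over $C'$ to $F\times C'$. By semistability, $Y'$ has canonical singularities and $\omega_{Y'/C'}$ is the pull-back of $\omega_{Y_b/C}$. So the direct image of $\omega_{Y'/C'}^{\otimes l}$ is the trivial bundle $H^0(F,\omega_F^{\otimes l})\otimes\cO_{C'}$. But $\sigma$ gives a non-zero section of it which vanishes at a point. This contradiction shows that $g$ is birationally isotrivial.

\medskip\noindent\textbf{Step 3: conclusion.}
The general fibres of $g$ are minimal models of one variety. Up to isomorphism there are only countably many such models, since each is determined by a movable numerical divisor class on a fixed one. So uncountably many fibres of $g$ are isomorphic to one variety. The corresponding Isom scheme over $C$ has countably many components, and one of them must dominate $C$. Thus the general fibres of $g$ are isomorphic.

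By~\cite{FG65}, the Kodaira--Spencer map of $f$ vanishes along the chosen curve. As the curve was arbitrary, it vanishes on $S$.
\end{proof}

\subsection{The automorphism group as a stabilizer}

Let $\bG$ be the $\Q$-group of automorphisms of the graded ring $H^*(X,\Q)$ which act trivially on $H^{2n}(X,\Q)$, fix the Chern classes of $X$, and preserve $N^1(X)_\Q$. Let $\bG(\Z)$ be the stabilizer of the integral cohomology modulo torsion. Its image
$$\cG\subset\GL(N^1(X))$$
is an arithmetic group containing $\Aut^*(X)$.

To pass from relatively ample classes to ample classes, we need a special case of~\cite[Theorem A]{Ji23}. It is trivial when $K_X\equiv0$.

\begin{theorem}[Jiang]\label{thm-jiang}
Fix a number $v$ and a polynomial $P$. There is $\tau>0$ with the following property. If $L$ is a divisor on $X$ which is ample over $B$, has volume $v$ on a general fibre of $h$, and satisfies $(K_X+tL)^n=P(t)$, then $K_X+tL$ is nef for $0<t<\tau$.
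\end{theorem}

\begin{theorem}\label{thm-torelli}
Let $H\in N^1(X)$ be ample. Then
$$\{g\in\cG\mid gH\in\cA\}$$
is a finite union of cosets $\Aut^*(X)\,g$. In particular, $\Aut^*(X)$ has finite index in the stabilizer of $\cA$ in $\cG$.
\end{theorem}

\begin{proof}
Let $g$ belong to this set, and put $L=gH$. We have $K_X^j\cdot L^{n-j}=K_X^j\cdot H^{n-j}$ for every $j$. The case $j=\dim B$ shows that $L$ and $H$ have the same volume on a general fibre of $h$. By Theorem~\ref{thm-jiang}, there is an integer $r\ge1$, independent of $g$, such that $L+(r-1)K_X$ is nef. Since $L+tK_X$ is ample for $t\gg0$, convexity shows that $L+rK_X$ is ample.

Put $H':=H+rK_X$. The classes $gH'$ are ample, and by Riemann--Roch they all have the same Hilbert polynomial. By Proposition~\ref{prop-orbits}, they form finitely many orbits under $\Aut^*(X)$. The stabilizer of $H'$ in $\cG$ is finite by the Hodge index theorem. The result follows.
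\end{proof}

\section{Proof of Theorem~\ref{thm-arith}}\label{sec-arith}

We keep the notation of Section~\ref{sec-torelli}. It remains to find enough elements of $\cG$ which keep an ample class inside $\cA$.

\begin{lemma}\label{lem-rat}
Let $\varphi\colon X\to Y$ be a crepant contraction. The cone of curves contracted by $\varphi$ is generated by finitely many rational curves.
\end{lemma}

\begin{proof}
As $\varphi$ is birational, there is an effective divisor $D$ with $-D$ ample over $Y$. For small $\epsilon>0$, the pair $(X,\epsilon D)$ is klt and $-(K_X+\epsilon D)$ is ample over $Y$. Apply the relative cone theorem~\cite[Theorem 3.25]{KM98}.
\end{proof}

A class $x\in H^2(X,\R)$ satisfies \emph{hard Lefschetz} if multiplication by $x^{n-j}$ is an isomorphism $H^j(X,\R)\to H^{2n-j}(X,\R)$ for every $j\le n$. The next lemma is the elementary direction of a theorem of de Cataldo and Migliorini~\cite{dCM02}.

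\begin{lemma}\label{lem-semismall}
Let $\varphi\colon X\to Y$ be a crepant contraction. If a class $x$ pulled back from $Y$ satisfies hard Lefschetz, then $\varphi$ is semismall.
\end{lemma}

\begin{proof}
Otherwise there is a subvariety $W$ such that $e:=2\dim W-n>\dim\varphi(W)$. The class $x^e$ vanishes on $W$, so $x^e\cdot[W]=0$. But $[W]$ is a non-zero element of $H^{n-e}(X,\R)$.
\end{proof}

Let $\bG_R\subset\bG$ be the $\Q$-subgroup which fixes $R(X)$ pointwise, for the dual action on $N_1(X)_\Q$. Let $\bG_R(\R)^+$ be the identity component of the Lie group $\bG_R(\R)$.

\begin{proposition}\label{prop-path}
If $H$ is ample and $g\in\bG_R(\R)^+$, then $gH\in\cA$.
\end{proposition}

\begin{proof}
Suppose not. By connectedness, there is $g\in\bG_R(\R)^+$ such that $x:=gH$ lies on the boundary of $\cA$. Then $x$ is nef over $B$. With $\kappa=\dim B$, we have
$$x^{n-\kappa}\cdot K_X^\kappa=H^{n-\kappa}\cdot K_X^\kappa>0,$$
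so $x$ is also big over $B$. As $K_X$ is trivial over $B$, the relative base point free theorem for $\R$-divisors~\cite[Theorem 3.9.1]{BCHM10} shows that $x$ is semiample over $B$. Thus there is a birational contraction $\varphi\colon X\to Y$ over $B$ such that $x$ is the pull-back of a class ample over $B$. It is crepant. Since $x\notin\cA$, it contracts some curve $C$.

The class $H$ satisfies hard Lefschetz, and $g$ is an automorphism of the cohomology ring. So $x$ satisfies hard Lefschetz. By Lemma~\ref{lem-semismall}, $\varphi$ is semismall, and therefore $[C]\in R(X)$. Since $g$ fixes $[C]$, we get
$$0=x\cdot C=H\cdot g^{-1}[C]=H\cdot C>0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-arith}]
Let $\Gamma_R$ be the kernel of $\Aut^*(X)\to\GL(R(X))$. Let $\cG_R$ and $\cG_R^+$ be the images in $\GL(N^1(X))$ of $\bG_R(\Z)$ and of $\bG_R(\Z)\cap\bG_R(\R)^+$. The group $\cG_R$ is arithmetic in the image of $\bG_R$. Its subgroup $\cG_R^+$ has finite index, because $\bG_R(\R)$ has finitely many components. Moreover,
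$$\Gamma_R=\Aut^*(X)\cap\cG_R.$$

By Proposition~\ref{prop-path} and Theorem~\ref{thm-torelli}, the group $\cG_R^+$ is contained in finitely many cosets of $\Aut^*(X)$. So $\Aut^*(X)\cap\cG_R^+$ has finite index in $\cG_R^+$. Hence $\Gamma_R$ has finite index in $\cG_R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-min}]
The group $\KAut(X)$ acts on classes of curves and permutes the semismall crepant contractions. So it preserves $R(X)$ and the lattice of integral classes in it. Let $\Delta\subset\Aut(X)/\Aut^0(X)$ be the subgroup acting trivially on $R(X)$. It is normal in $\Pi(X)$, and it is almost arithmetic by Theorem~\ref{thm-arith}.

Suppose that the image of $\Aut(X)$ in $\GL(R(X))$ contains no non-abelian free group. By the Tits alternative~\cite{Ti72} it is virtually solvable, and by Malcev's theorem it is virtually polycyclic. Then $\Pi(X)$ is tame, and Lemma~\ref{lem-tame} applies. This proves (2).

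Under the hypothesis of (1), Lemma~\ref{lem-rat} shows that $R(X)$ is spanned by a finite set of rational rays which $\Aut(X)$ permutes. So the image of $\Aut(X)$ in $\GL(R(X))$ is finite, and $\Aut^*(X)$ is commensurable with $\Gamma_R$. It is therefore arithmetic in its Zariski closure. The finiteness of real forms follows from (2).
\end{proof}

\end{document}
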